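# Necessary and Sufficient Adiabaticity Criterion for Moving Vortices in Dilute Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, without perturbation theory, the error made when the thermal gas around a moving vortex is described by the stationary Hartree-Fock-Bogoliubov-Popov equations. The relative error of all noncondensate fluctuations, maximized over temperature, equals the largest relative change in the energy of a quasiparticle solution. For a precessing vortex this gives upper and lower bounds on the largest error ever reached, which differ by a factor of two. The resulting criterion is necessary and sufficient, and it needs no gap between levels. The usual level-spacing criterion is neither necessary nor sufficient. We also obtain a closed-form estimate of the limiting vortex velocity and compare it with experiment.

---

Quantized vortices are among the clearest signatures of superfluidity in trapped atomic gases, and their precession can be followed in the laboratory [1]. Since the vortex core collects noncondensed atoms, such observations test both the Gross-Pitaevskii (GP) description of the condensate and the theories of the accompanying thermal gas.

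At zero temperature, the Bogoliubov spectrum contains a core mode of negative energy, and the vortex precesses along the condensate flow, as observed [2]. In the self-consistent Popov approximation (PA), this lowest core localized state (LCLS) has positive energy [3], which seems to reverse the precession. Virtanen, Simula, and Salomaa [4] asked whether a stationary theory may be applied to a moving vortex at all. First-order perturbation theory led them to the condition

$$
\frac{\hbar\,|\langle f_k|\sigma\dot f_n\rangle|}{|E_k-E_n|}\ll1 \tag{1}
$$

for the quasi-stationary modes $f_n$ and energies $E_n$, where $\sigma=\mathrm{diag}(1,-1)$. They found numerically that the experiments do not satisfy it. Off-axis vortices have since been treated self-consistently, including in the rotating frame [5–7], and by kinetic simulations [8]. To our knowledge, the error of the quasi-stationary description has not been bounded.

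However, Eq. (1) is a first-order estimate, as is its more recent symplectic formulation [9], and conditions of this type can fail at resonances [10]. Rigorous versions, including those valid for all times, require spectral or quasienergy gaps [11]. The closest gap-free result is the sufficient condition of Il'in, Aristova, and Lychkovskiy for general thermal states [12]. Their trace-distance bound grows with time and diverges as $T\to0$. It also contains the norm of the generator of the motion, and they note that this makes it void for generators such as momentum. Other finite-temperature results concern lattice fermions, or bound a many-body fidelity to locate the breakdown of adiabaticity [13].

We show in this paper that, within mean-field theory, the problem has a sharp solution at all temperatures. Our main results are the identity (12), which holds for arbitrary motion, and the two-sided bound (20) for a precessing vortex. The level spacing in Eq. (1) is replaced by the geometric mean of the two energies, and the individual matrix elements by an operator norm.

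We work with the time-dependent Popov equations [4,14] for the condensate wavefunction $\Phi$ and the quasiparticle amplitudes $F=(u,v)^T$,

$$
i\hbar\dot\Phi=(\mathcal L-gn_{\rm c})\Phi,\qquad
i\hbar\dot F=\sigma\mathcal H F,\qquad
\mathcal H=\begin{pmatrix}\mathcal L&-g\Phi^2\\-g\Phi^{*2}&\mathcal L\end{pmatrix}. \tag{2}
$$

Here $\mathcal L=-\hbar^2\nabla^2/2m+V_{\rm tr}-\mu+2g(n_{\rm c}+\tilde n)$, and $n_{\rm c}=|\Phi|^2$ and $\tilde n$ are the condensate and noncondensate densities. The gas is confined, and the mean fields are smooth and bounded. Brackets denote the ordinary scalar product, and we write $A[f]=\langle f|Af\rangle$. The product $\langle F|\sigma F'\rangle$ of any two solutions is conserved.

The zero mode can be removed exactly [15]. The vector $f_0=(\Phi,\Phi^*)^T$ solves Eq. (2) for any motion and represents a change of the global phase. Let $\mathcal S(t)$ be the space of pairs with $u\perp\Phi$ and $v\perp\Phi^*$. A solution with $\langle f_0|\sigma F\rangle=0$ splits uniquely as $F=f+\gamma f_0$ with $f\in\mathcal S(t)$. Since $f_0$ is $\sigma$-orthogonal to itself and to $\mathcal S(t)$, the map $U:f(0)\mapsto f(t)$ is invertible and satisfies $U^\dagger\sigma U=\sigma$.

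From now on, quadratic forms are restricted to $\mathcal S$, where we assume $\mathcal H(t)$ to be positive definite. Otherwise there is no quasi-stationary thermal state to compare with.

Let $A$ be any positive definite form of this kind. Diagonalizing the compact Hermitian operator $A^{-1/2}\sigma A^{-1/2}$ gives a complete set of modes with

$$
Af_n=E_n\sigma f_n,\qquad \langle f_k|\sigma f_n\rangle=s_n\delta_{kn},\qquad s_n=\operatorname{sgn}E_n . \tag{3}
$$

All mode sums include both signs of $E_n$. The thermal state of $A$ is Gaussian, and it is determined by its covariance

$$
G_A[x]=\frac12\sum_n\coth\!\Big(\frac{|E_n|}{2k_BT}\Big)\,|\langle f_n|x\rangle|^2 . \tag{4}
$$

This is the symmetrized variance of the component along $x$ of the noncondensate field $(\tilde\psi,-\tilde\psi^\dagger)^T$. For $x=(\phi,0)^T$ it equals $N_\phi+\frac12$, where $N_\phi$ is the occupation of the normalized orbital $\phi\perp\Phi$. The orbital may, for example, be localized in the vortex core.

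We compare positive forms by their Thompson distance [16],

$$
d(A,B)=\sup_f\Big|\ln\frac{A[f]}{B[f]}\Big| . \tag{5}
$$

Suppose the gas starts in the thermal state of $\mathcal H(0)$. The error of the quasi-stationary description at time $t$ is then

$$
D(t)=d\big(UG_{\mathcal H(0)}U^\dagger,\;G_{\mathcal H(t)}\big). \tag{6}
$$

Thus the stationary equations give every variance, and in particular every $N_\phi+\frac12$, correctly within a factor $e^{\pm D}$.

In order to evaluate $D$, we compare the thermal states of two forms $A$ and $B$ at a finite distance $d=d(A,B)$. The spectrum of $M=A^{-1/2}BA^{-1/2}$ lies in $[e^{-d},e^{d}]$. Writing $M-1=M^{1/2}(M^{1/2}-M^{-1/2})$ and using the Cauchy-Schwarz inequality, we get

$$
|\langle h|(B-A)f\rangle|\le 2\sinh(d/2)\,\sqrt{B[h]\,A[f]} \tag{7}
$$

for all $f$ and $h$. Next, the partial-fraction series of the hyperbolic cotangent turns Eq. (4) into the Matsubara sum

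$$
G_A[x]=k_BT\sum_{\nu}\sum_n\frac{|E_n|\,|\langle f_n|x\rangle|^2}{E_n^2+\zeta_\nu^2}
=k_BT\sum_\nu\operatorname{Re}\langle x|(A\mp i\zeta_\nu\sigma)^{-1}x\rangle , \tag{8}
$$

where $\zeta_\nu=2\pi\nu k_BT$, $\nu$ runs over the integers, and either sign may be used in each term.

Fix $\zeta=\zeta_\nu$, and put $f=(A-i\zeta\sigma)^{-1}x$ and $h=(B+i\zeta\sigma)^{-1}x$. The corresponding terms of $G_A$ and $G_B$ are $\operatorname{Re}\langle x|f\rangle=A[f]$ and $\operatorname{Re}\langle h|x\rangle=B[h]$. Moreover,

$$
\langle x|f\rangle-\langle h|x\rangle=\langle h|(B-i\zeta\sigma)f\rangle-\langle h|(A-i\zeta\sigma)f\rangle=\langle h|(B-A)f\rangle .
$$

Equation (7) therefore gives $|A[f]-B[h]|\le2\sinh(d/2)\sqrt{A[f]B[h]}$, which is equivalent to $e^{-d}\le A[f]/B[h]\le e^{d}$. This holds for every term of a sum of positive terms, so

$$
d(G_A,G_B)\le d(A,B) \tag{9}
$$

for all $T>0$, and by continuity for $T=0$ [17].

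Inequality (9) is nearly saturated by thermally populated modes. Let $f=\sum c_nf_n$ be a finite combination of modes of $A$, and choose $x=Af$. The $\nu=0$ term of Eq. (8) and the Cauchy-Schwarz inequality give $G_B[x]\ge k_BT\,B^{-1}[x]\ge k_BT\,A[f]^2/B[f]$. Bounding $G_A[x]$ with $\coth y\le1/y+y/3$, we obtain

$$
d(G_A,G_B)\ge\ln\frac{A[f]}{B[f]}-\ln\Big(1+\frac{\overline{E^2}}{12(k_BT)^2}\Big),\qquad
\overline{E^2}=\frac{\sum|E_n|^3|c_n|^2}{\sum|E_n||c_n|^2}. \tag{10}
$$

Such vectors $f$ are dense, and $A$ and $B$ may be interchanged. Hence Eq. (9) becomes an equality as $T\to\infty$.

Now take $A=\mathcal H(0)$ and $B=U^\dagger\mathcal H(t)U$. Since $U^\dagger\sigma U=\sigma$, the modes of $B$ are $h_k=U^{-1}f_k(t)$, with energies $E_k(t)$. Thus $G_{\mathcal H(t)}=UG_BU^\dagger$ and $D=d(G_A,G_B)$. The distance $d(A,B)$ is

$$
\Delta(t)=\sup_{f}\Big|\ln\frac{\mathcal H(t)[f(t)]}{\mathcal H(0)[f(0)]}\Big| , \tag{11}
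$$

the largest logarithmic change in the energy of a solution. Equations (9) and (10) yield

$$
\boxed{\;\sup_T D(t)=\Delta(t)\;} \tag{12}
$$

for arbitrary motion, including the self-consistent one. The mean fields are held fixed in the supremum. At the actual temperature $D\le\Delta$, and Eq. (10) shows that little is lost for modes below $k_BT$.

The same number controls the transition amplitudes considered in Ref. [4]. Write $Uf_n(0)=\sum_ka_{nk}f_k(t)$. By Eq. (3), $\langle h_k|(B-A)f_n(0)\rangle=s_k[E_k(t)-E_n(0)]a_{nk}$. The vectors $h_k/\sqrt{|E_k(t)|}$ are orthonormal with respect to $B$, so Eq. (7) and Bessel's inequality give, for every $n$,

$$
\sum_k\frac{[E_k(t)-E_n(0)]^2}{|E_k(t)E_n(0)|}\,|a_{nk}|^2\le4\sinh^2\frac{\Delta(t)}2 . \tag{13}
$$

In order to bound $\Delta$, we expand $f(t)=\sum c_n(t)f_n(t)$ in differentiably chosen quasi-stationary modes. The equation of motion is $i\hbar\dot f=\sigma\mathcal Hf-i\hbar\dot\gamma f_0$, and its last term drops out in the $\sigma$-product with $f_k$. This leaves

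$$
i\hbar s_k\dot c_k=\sum_nK_{kn}c_n,\qquad K_{kn}=|E_n|\delta_{kn}-W_{kn},\qquad W_{kn}=i\hbar\langle f_k|\sigma\dot f_n\rangle . \tag{14}
$$

The normalization (3) makes $W$ Hermitian, and therefore $\frac{d}{dt}(c^\dagger Kc)=c^\dagger\dot Kc$.

Let $\|W\|_E$ denote the operator norm of the matrix $W_{kn}/\sqrt{|E_kE_n|}$, and suppose that $\|W\|_E\le\eta<1$ up to time $t$. Since $\mathcal H[f]=\sum|E_n||c_n|^2$, the ratio $c^\dagger Kc/\mathcal H[f]$ stays between $1-\eta$ and $1+\eta$. The logarithmic derivative of $c^\dagger Kc$ is then at most $\|\dot K\|_E/(1-\eta)$ in magnitude, and integration gives

$$
D(t)\le\Delta(t)\le\ln\frac{1+\eta}{1-\eta}+\frac1{1-\eta}\int_0^t\|\dot K\|_E\,dt' . \tag{15}
$$

This sufficient criterion is built from the same matrix elements as Eq. (1), but it contains no level spacings.

We now turn to a vortex precessing with angular frequency $\Omega$ in an axisymmetric harmonic trap of radial frequency $\omega_r$. We assume that the mean fields rotate rigidly, and we fix $\mu$ by the usual condition $\langle\Phi|\dot\Phi\rangle=0$. Let $\ell=-i\partial_\theta$, and let $\bar\ell$ be its mean value per condensate atom. Then $\Phi(t)=e^{-i\Omega t(\ell-\bar\ell)}\Phi(0)$ and

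$$
\mathcal H(t)=e^{-i\Omega t\mathcal J}\,\mathcal H\,e^{i\Omega t\mathcal J},\qquad \mathcal J=\ell-\bar\ell\sigma . \tag{16}
$$

In the rotating frame, the motion is generated by the time-independent form $\mathcal K=\mathcal H-\hbar\Omega\sigma\mathcal J$. The GP equation gives $\mathcal Kf_0=0$, so $\mathcal K[f]=\mathcal K[F]$ is conserved.

Define the Landau frequencies by $1/\Omega_\pm=\sup_f\{\pm\hbar\langle f|\sigma\mathcal Jf\rangle/\mathcal H[f]\}$. They are nonzero, because $\hbar\omega_r|\ell|$ is bounded by the oscillator Hamiltonian, which differs from the positive definite $\mathcal H$ by bounded terms. For a centered vortex, $\hbar\Omega_\pm$ is the infimum of $E_q/|q_\theta|$ over the positive-energy modes with relative angular momentum $\pm q_\theta>0$.

We assume $-\Omega_-<\Omega<\Omega_+$, which is the range where $\mathcal K$ is positive definite. Let $\lambda_-$ and $\lambda_+$ be the infimum and supremum of $\mathcal K[f]/\mathcal H[f]$. Conservation of $\mathcal K$ implies, for all times and temperatures,

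$$
D(t)\le\Delta(t)\le\ln\frac{\lambda_+}{\lambda_-}=\ln\frac{1+\Omega/\Omega_-}{1-\Omega/\Omega_+}, \tag{17}
$$

where the last expression is written for $\Omega>0$.

A sharper bound, together with its converse, follows from the modes $w_j$ of $\mathcal K$, whose energies we denote by $\varepsilon_j$. Within each degenerate level we choose them to diagonalize $\mathcal H$. Their laboratory-frame energies (cf. Ref. [5]) are $\bar E_j=\mathcal H[w_j]>0$. Define

$$
X_{jk}=\frac{\hbar\Omega\,\langle w_j|\sigma\mathcal Jw_k\rangle}{\sqrt{\bar E_j\bar E_k}}
=\frac{i\hbar\,\langle w_j|\sigma\dot w_k\rangle}{\sqrt{\bar E_j\bar E_k}}\quad(j\ne k),\qquad X_{jj}=0 , \tag{18}
$$

where the dot refers to the rigid rotation of the mode. This Hermitian matrix vanishes for a centered vortex. Let $-x_-\le0\le x_+$ be the endpoints of its spectrum, and set $\Lambda(X)=\ln[(1+x_+)/(1-x_-)]$.

In the rotating frame, a general solution is $f(t)=\sum c_je^{-i\varepsilon_jt/\hbar}w_j$. The form $\bar{\mathcal H}[f]=\sum\bar E_j|c_j|^2$ is conserved, and it is also the time average of $\mathcal H[f(t)]$. Because $\mathcal K$ is diagonal in this basis, $\mathcal H[f]=y^\dagger(1+X)y$ and $\bar{\mathcal H}[f]=y^\dagger y$, with $y_j=\sqrt{\bar E_j}\,c_j$. Hence

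$$
1-x_-\le\mathcal H[f]/\bar{\mathcal H}[f]\le1+x_+ , \tag{19}
$$

and both constants are optimal.

Applying Eq. (19) at times $0$ and $t$ gives $\Delta(t)\le\Lambda(X)$. Conversely, let $\Delta_\infty=\sup_t\Delta(t)$. The ratio $\mathcal H[f(t)]/\mathcal H[f(0)]$ always lies between $e^{-\Delta_\infty}$ and $e^{\Delta_\infty}$, and so does its time average $\bar{\mathcal H}[f]/\mathcal H[f(0)]$. By the optimality in Eq. (19), neither $\ln(1+x_+)$ nor $-\ln(1-x_-)$ can exceed $\Delta_\infty$. Together with Eq. (12), this proves

$$
\boxed{\;\tfrac12\Lambda(X)\le\sup_{t,\,T}D(t)\le\Lambda(X).\;} \tag{20}
$$

Since $\|X\|=\max(x_+,x_-)$, the quasi-stationary description of a precessing vortex is accurate at all times and temperatures if and only if

$$
\|X\|\ll1 . \tag{21}
$$

There is also a version for a single temperature, including $T=0$. Put $G_{jk}=\langle\sigma w_j|G_{\mathcal H}\,\sigma w_k\rangle$, with degenerate modes now chosen to diagonalize this matrix. Let $C$ be the off-diagonal part of $G_{jk}/\sqrt{G_{jj}G_{kk}}$. In the rotating frame, $U^\dagger$ multiplies each $\sigma w_j$ by $e^{i\varepsilon_jt/\hbar}$. The same averaging argument, applied to $G_{\mathcal H}[U^\dagger x]$, gives

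$$
\tfrac12\Lambda(C)\le\sup_tD(t)\le\Lambda(C). \tag{22}
$$

These results apply directly to self-consistent precessing solutions, whose covariance $G_{\rm s}$ is stationary in the rotating frame. Let $D_{\rm s}=d(G_{\rm s},G_{\mathcal H})$ be the distance of such a solution from the quasi-stationary state in the same mean fields. The evolution preserves both $d$ and $G_{\rm s}$, so the triangle inequality gives $D(t)\le2D_{\rm s}$. Thus $D_{\rm s}\ge\Lambda(C)/4$, whatever the occupation numbers are.

If the modes $w_j$ have Bose occupations at the energies $\bar E_j$, then $G_{\rm s}=G_{\bar{\mathcal H}}$, and Eqs. (9) and (19) give $D_{\rm s}\le\Lambda(X)$. If the gas is instead in equilibrium in the rotating frame, then $G_{\rm s}=G_{\mathcal K}$ and

$$
\sup_TD_{\rm s}=\max_\pm|\ln\lambda_\pm| . \tag{23}
$$

A two-mode model shows that the upper bounds cannot be improved in general, and that Eq. (1) can err in both directions. Take states with $q_\theta=-1$ and $0$ and energies $E_1$ and $E_2$. Let the displacement of the vortex couple them by a matrix element $b$. The left-hand side of Eq. (1) is then $\hbar|\Omega b|/[(E_2-E_1)^2+4|b|^2]$.

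If $E_2-E_1=\hbar\Omega>0$, this quantity vanishes as $b\to0$. The two states are nevertheless degenerate in the rotating frame, and they are completely exchanged at $t=\pi\hbar/2|b|$. Hence $\Delta_\infty\ge\ln(E_2/E_1)$, and the upper bounds in Eqs. (17) and (20) both tend to this value as $b\to0$. If instead $E_1=E_2=E$, the left-hand side of Eq. (1) diverges as $b\to0$. Yet every normalized solution has an energy between $E-|b|$ and $E+|b|$, so $\Delta_\infty\to0$.

In order to obtain a criterion for the vortex velocity $\mathbf v$, we adopt the estimate $\dot f_n\simeq-\mathbf v\cdot\nabla f_n$ of Ref. [4], evaluated with the modes of a centered vortex. This is our first approximation beyond mean-field theory. It gives $W=\mathbf v\cdot\mathbf P$, with $\mathbf P_{kn}=-i\hbar\langle f_k|\sigma\nabla f_n\rangle$. By cylindrical symmetry, $\|W\|_E=v/v_L$ and $\|\dot K\|_E=|\dot{\mathbf v}|/v_L$, where

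$$
v_L=\inf_f\frac{\mathcal H[f]}{\hbar\,|\langle f|\sigma\partial_yf\rangle|} \tag{24}
$$

is a Landau velocity of the trapped vortex state. On a circular orbit with $v<v_L$, Eq. (15) becomes

$$
D(t)\le(2+|\Omega|t)\,\frac{v}{v_L-v}. \tag{25}
$$

The single condition $v\ll v_L$ thus ensures adiabaticity over any fixed number of revolutions, regardless of degeneracies and resonances.

An upper bound for $v_L$ can be found without computing any modes. Consider a phase fluctuation $f=\varphi f_0$, with $\varphi$ real and $\int n_{\rm c}\varphi\,d\mathbf r=0$. Let $\chi$ be the phase of $\Phi$. Partial integration and the GP equation give the exact relations

$$
\mathcal K[f]=\frac{\hbar^2}m\int n_{\rm c}|\nabla\varphi|^2d\mathbf r,\qquad
\mathcal H[f]=\mathcal K[f]-2\hbar\int n_{\rm c}\,\dot\chi\,\varphi^2\,d\mathbf r . \tag{26}
$$

For the static centered vortex, $\dot\chi=0$, and the denominator in Eq. (24) is $2\hbar|\int n_{\rm c}\varphi^2r^{-1}\cos\theta\,d\mathbf r|$.

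We use the cylindrical Thomas-Fermi profile $n_{\rm c}\propto1-\rho^2$, where $\rho=r/R$ and $R$ is the condensate radius. Its moments are $\langle\rho^k\rangle=8/[(k+2)(k+4)]$. The trial function $\varphi=\kappa_1\rho(\frac45-\rho)\cos\theta+\kappa_2(\frac13-\rho^2)$ has zero mean, and

$$
R^2\langle|\nabla\varphi|^2\rangle=\tfrac{29}{150}\kappa_1^2+\tfrac43\kappa_2^2,\qquad
R\,\langle\varphi^2r^{-1}\cos\theta\rangle=\tfrac{16}{315}\kappa_1\kappa_2 .
$$

Optimizing $\kappa_1/\kappa_2$, we find

$$
v_L\le v_*=\frac{21\sqrt{58}}{16}\,\frac{\hbar}{mR}\approx\frac{10\,\hbar}{mR}. \tag{27}
$$

For the moving vortex, the same estimate of the time derivative gives $\dot\chi\simeq-v\cos\theta/r$. Equation (26) then yields $\mathcal H[f]/\mathcal K[f]\simeq1\pm v/v_*$ for the two signs of $\kappa_1\kappa_2$. By Eq. (23), $v\ll v_*$ is therefore necessary for a gas equilibrated in the rotating frame.

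For the $^{87}$Rb experiment of Anderson *et al.* [1], we take the parameters quoted in Ref. [4]: $\Omega/2\pi\approx1.8$ Hz, a precession radius $R_{\rm pr}\simeq10\ \mu$m, and $R\simeq30\ \mu$m. These give $v\approx0.11$ mm/s and $v_*\approx0.24$ mm/s. The radius $R\approx21\ \mu$m implied by the healing length and trap frequency used there gives $v_*\approx0.34$ mm/s. Thus $v/v_*$ lies between 0.3 and 0.5.

The trial function describes excitations of a few $\hbar\omega_r$, while $k_BT\approx64\,\hbar\omega_r$, so the last term of Eq. (10) is negligible. We therefore estimate $D_{\rm s}\gtrsim-\ln(1-v/v_*)\gtrsim0.4$. In other words, the stationary theory misjudges some fluctuation of the co-rotating gas by a factor of about 1.5 or more. Since $\Omega\sim(\hbar/mR^2)\ln(R/\xi)$, where $\xi$ is the healing length [2], we also have $v/v_*\sim0.1\,(R_{\rm pr}/R)\ln(R/\xi)$. This agrees with the numerical finding of Ref. [4] that the precession radius matters far more than the trap frequency, density, or interaction strength.

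Equation (23) also imposes a condition that survives as $R_{\rm pr}\to0$. In this limit the LCLS has $q_\theta=-1$, so that $\mathcal K[f]/\mathcal H[f]=1+\hbar\Omega/E_{\rm LCLS}$ for this mode. When it is thermally populated, a co-rotating equilibrium is close to the quasi-stationary state only if $\hbar|\Omega|\ll E_{\rm LCLS}$. The reversed precession $\hbar\Omega=-E_{\rm LCLS}$ read off from the stationary PA violates this condition however small the orbit is. This supports the view [5–7] that the LCLS energy should not be identified with the precession frequency, although our bounds do not determine $\Omega$ itself.

In conclusion, the worst-case error of the quasi-stationary Popov description equals the largest logarithmic energy change of a quasiparticle solution. For rigidly precessing mean fields, one time-independent matrix fixes its supremum over all times within a factor of two. This gives a necessary and sufficient adiabaticity criterion that requires neither a gap between levels nor an expansion in the velocity. A Thomas-Fermi estimate indicates that the observed vortices move too fast for the quasi-stationary description to be accurate.

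---

[1] B. P. Anderson *et al.*, Phys. Rev. Lett. **85**, 2857 (2000); D. V. Freilich *et al.*, Science **329**, 1182 (2010).

[2] A. L. Fetter, Rev. Mod. Phys. **81**, 647 (2009).

[3] T. Isoshima and K. Machida, Phys. Rev. A **59**, 2203 (1999); S. M. M. Virtanen, T. P. Simula, and M. M. Salomaa, Phys. Rev. Lett. **86**, 2704 (2001).

[4] S. M. M. Virtanen, T. P. Simula, and M. M. Salomaa, arXiv:cond-mat/0105398.

[5] S. M. M. Virtanen and M. M. Salomaa, arXiv:cond-mat/0203257.

[6] T. Isoshima, J. Huhtamäki, and M. M. Salomaa, arXiv:cond-mat/0310651.

[7] B. G. Wild and D. A. W. Hutchinson, arXiv:0910.2074; arXiv:1012.1679.

[8] B. Jackson *et al.*, arXiv:0809.4400; A. J. Allen *et al.*, arXiv:1210.7993.

[9] I. Tesfaye and A. Eckardt, arXiv:2406.12981.

[10] K.-P. Marzlin and B. C. Sanders, Phys. Rev. Lett. **93**, 160408 (2004); M. H. S. Amin, Phys. Rev. Lett. **102**, 220401 (2009); V. I. Yukalov, arXiv:0905.3990. Our resonant two-mode example is of the type discussed in these works.

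[11] S. Jansen, M.-B. Ruskai, and R. Seiler, J. Math. Phys. **48**, 102111 (2007); D. Burgarth *et al.*, arXiv:2011.04713; J. Gu and X.-G. Zhang, arXiv:2302.03918. The last work also uses conserved Floquet occupations to obtain a bound uniform in time.

[12] N. Il'in, A. Aristova, and O. Lychkovskiy, arXiv:2002.02947.

[13] R. L. Greenblatt, M. Lange, G. Marcelli, and M. Porta, Commun. Math. Phys. **405**, 75 (2024); L.-Y. Chou and J.-H. Chen, arXiv:2602.01943.

[14] A. Griffin, Phys. Rev. B **53**, 9341 (1996); S. Giorgini, Phys. Rev. A **57**, 2949 (1998).

[15] Y. Castin and R. Dum, Phys. Rev. A **57**, 3008 (1998); S. A. Morgan, J. Phys. B **33**, 3847 (2000).

[16] A. C. Thompson, Proc. Am. Math. Soc. **14**, 438 (1963).

[17] At $T=0$, Eq. (9) also follows from the monotonicity of the matrix geometric mean; see R. Bhatia, *Positive Definite Matrices* (Princeton University Press, 2007). Related continuity bounds in absolute norms appear in M. Idel, S. Soto Gaona, and M. M. Wolf, arXiv:1609.01338, and in M. Fanizza, C. Rouzé, and D. Stilck França, arXiv:2411.03163. Equations (7) and (13) follow the ideas of relative perturbation theory; see R.-C. Li, SIAM J. Matrix Anal. Appl. **20**, 471 (1998).
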